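\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Syn}{\mathcal{C}_{\mathbb{T}_T}}
\newcommand{\Rmod}{\text{$R$-{\sf mod}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\iso}{\xrightarrow{\sim}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{Absolute subquotients and Nori motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barbieri-Viale, Caramello and Lafforgue have shown that any representation of a
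diagram in modules, finitely generated or not, factors universally through an
abelian category endowed with a faithful exact functor. We give a short proof
which starts from the definition of an abelian category and needs no categorical
logic, free abelian categories or Serre quotients. The universal category
consists of the subquotients and linear maps which lift to every factorisation.
We then check that these are exactly the ones definable by regular formulae,
which identifies it with the syntactic category of the original statement.
\end{abstract}

\tableofcontents

\section*{Introduction}

Nori obtains his category of mixed motives by solving a universal problem. Given
a representation $T$ of a diagram $D$ in the category $\Rmod$ of modules over a
ring $R$, one considers all the ways of writing $T=F\circ S$, where $S$ is a
representation in an $R$-linear abelian category and $F$ is a faithful exact
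functor, and one asks for an initial one. Nori found it when $R$ is Noetherian
and the modules $T(d)$ are finitely generated, by means of the endomorphism
algebras of the restrictions of $T$ to finite subdiagrams (see \cite{HMS}).

L.~Barbieri-Viale, O.~Caramello and L.~Lafforgue have removed both finiteness
assumptions in \cite[Theorem 2.5]{BCL}, by a construction due to Caramello. This
allows one, for instance, to take for $T$ an $\ell$-adic cohomology theory
regarded over $R=\mathbb Q$. Their category $\Syn$ is the effectivization of the
syntactic category of the regular theory of $T$, and their proof rests on the
general theory of these two constructions.

L.~Barbieri-Viale and M.~Prest have since given in \cite{BP} an algebraic proof,
which has become the usual one. They form Freyd's free abelian category
(\cite{Freyd}, see also \cite{Adelman}) on the linearised path category of $D$,
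extend $T$ to an exact functor on it, and pass to the Serre quotient by the
kernel of this functor. The work is then done by Freyd's theorem and by the
theory of quotient categories.

Both proofs build a category formally and then have to extend $S$ to an exact
functor on it. In this paper we define the category in such a way that the
extension is there from the start.

The first step is to call a submodule of a finite sum
$T(d_1)\oplus\dots\oplus T(d_n)$ \emph{absolute} if it lifts to every
factorisation of $T$, and likewise for a linear map between quotients of absolute
submodules. These quotients and maps form a category $\cC_T$, which by its
definition has a functor to every factorisation. The second step is to observe
that $\cC_T$ is abelian, because kernels and cokernels can be taken in each
factorisation separately. The third step is the uniqueness of the functors, which
holds because each object is a subquotient of a sum of objects coming from $D$.
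This solves the universal problem (Theorem \ref{thm:main}).

The statement in \cite{BCL} also names a particular solution, $\Syn$. To recover
it in full we check that `absolute' means the same as `definable'. The
equivalence $\Syn\simeq\cC_T$ can then be read off from the definition of $\Syn$
(Theorem \ref{thm:syntactic}). No result of \cite{BCL} or \cite{BP} is used.
Universality is understood up to unique isomorphism, as in \cite{BP}. In
\cite{BCL} it is worded with equalities of functors; we show in Remarks
\ref{rem:strict} that this wording is correct for the usual forgetful functors
$F$, and that no category can satisfy it for arbitrary $F$.

Several of the ideas have antecedents. Looking for an initial object in what all
the objects have in common is the principle of Freyd's adjoint functor theorem
(see \cite[V.6]{ML}), and the word `absolute' is borrowed from Deligne's absolute
Hodge cycles \cite{Deligne}. The closest suggestion known to us is a remark of
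L.~Terenzi \cite[\S1.2]{Terenzi}. He considers intersecting all the abelian
subcategories of the target which contain the image of $T$, and points out that
two of them may represent the same kernel by different objects. We avoid this
obstacle by remembering how each object sits as a subquotient of a sum of modules
$T(d)$; that the objects of Nori's category are such subquotients is well known
(see \cite{HMS}). Lastly, the auxiliary category $\cC'$ of section
\ref{sec:comparison} is I.~Herzog's category of pp-pairs \cite{Herzog} for the
theory of $T$, whose link with $\Syn$ is explained in \cite[\S2.1]{BP}.

The paper is organised as follows. Section \ref{sec:absolute} contains one lemma
on faithful exact functors and the definition of absolute subquotients. Section
\ref{sec:main} solves the universal problem. Section \ref{sec:review} recalls the
definition of $\Syn$, and section \ref{sec:comparison} identifies it with
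$\cC_T$.

\section{Absolute subquotients}\label{sec:absolute}

As in \cite[\S2.1]{BCL}, $R$ is a commutative ring with unit (but see Remark
\ref{rem:strict}(c)). Functors between $R$-linear categories are understood to be
$R$-linear. A \emph{diagram} is an oriented graph, and a \emph{representation} of
it in a category assigns objects to its vertices and arrows to its edges. We fix
a diagram $D$ and a representation $T:D\to\Rmod$.

\subsection{Preliminaries on faithful exact functors}\label{sec:prelim}

Let $F:\cA\to\cB$ be a faithful exact functor between abelian categories. If
$F(X)=0$ then $F(1_X)=0$, so $X=0$. Applying this to kernels and cokernels, we
see that $F$ reflects monomorphisms, epimorphisms and isomorphisms. It also
reflects inclusions between subobjects $V',V$ of an object $X$, since
$V'\subseteq V$ means that the arrow $V'\to X/V$ is zero.

We say that an arrow $u:F(X)\to F(Y)$ \emph{lifts} if $u=F(v)$ for some
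$v:X\to Y$. Such a $v$ is unique.

\begin{lemma}\label{lemma:lift}
Let $p:X'\to X$ be an epimorphism and $i:Y\to Y'$ a monomorphism of $\cA$, and
let $u:F(X)\to F(Y)$ be an arrow of $\cB$. If $F(i)\,u\,F(p)$ lifts then so
does $u$.
\end{lemma}

\begin{proof}
Let $F(w)=F(i)\,u\,F(p)$. The composites of $w$ with $\Ker(p)\to X'$ and with
$Y'\to\Coker(i)$ are killed by $F$, hence are zero. So $w=ivp$ for some $v$.
Cancelling the monomorphism $F(i)$ and the epimorphism $F(p)$ gives $F(v)=u$.
\end{proof}

\subsection{Lifting to all factorisations}

A \emph{factorisation} of $T$ consists of an $R$-linear abelian category $\cA$, a
representation $S:D\to\cA$ and a faithful exact functor $F:\cA\to\Rmod$ such that
$F\circ S=T$. We denote it by $(\cA,S,F)$, or just by $S$.

A \emph{context} is a finite, possibly empty, list $a=(d_1,\dots,d_n)$ of
vertices of $D$; the concatenation of two contexts is written $ab$. We put
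$S(a)=S(d_1)\oplus\dots\oplus S(d_n)$, define $T(a)$ similarly, and identify
$F(S(a))$ with $T(a)$ by the canonical isomorphism.

\begin{definition}
A submodule $V\subseteq T(a)$ is \emph{absolute} if for every factorisation
$(\cA,S,F)$ there is a subobject $V_S\subseteq S(a)$ such that $F(V_S)=V$ as
subobjects of $T(a)$. An \emph{absolute subquotient} is a triple $X=(a,V,V')$,
where $V'\subseteq V$ are absolute submodules of $T(a)$. Its underlying module is
$|X|=V/V'$.
\end{definition}

Since $F$ reflects inclusions, $V_S$ is unique and $V'_S\subseteq V_S$. So in
each factorisation we have an object and a canonical isomorphism
\[
X_S=V_S/V'_S,\qquad \beta_X:F(X_S)\iso|X|.
\]
For $X=(d,T(d),0)$, with $d$ a vertex, we take $|X|=T(d)$ and $X_S=S(d)$, so that
$\beta_X$ is the identity.

\begin{definition}
Let $X$ and $Y$ be absolute subquotients. A linear map $f:|X|\to|Y|$ is
\emph{absolute} if it lifts to every factorisation, that is, if for every
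$(\cA,S,F)$ there is an arrow $f_S:X_S\to Y_S$ such that
$F(f_S)=\beta_Y^{-1}f\beta_X$.
\end{definition}

\begin{remark}
Quantifying over all factorisations raises no set-theoretic difficulty. Closing
the objects $S(d)$ under finite sums, kernels and cokernels, in countably many
steps, yields a small full subcategory of $\cA$ which is again a factorisation,
and whatever lifts to it lifts to $\cA$. The two definitions are therefore
unchanged if only small factorisations are allowed.
\end{remark}

\section{Nori's category}

\subsection{The main theorem}\label{sec:main}

Identities, composites and linear combinations of absolute maps are absolute, as
one sees by performing the same operations on their lifts.

\begin{definition}
We denote by $\cC_T$ the $R$-linear category of absolute subquotients and
absolute maps, by $F_T:\cC_T\to\Rmod$ the faithful functor $X\mapsto|X|$, and by
$\tilde T:D\to\cC_T$ the representation which sends a vertex $d$ to $(d,T(d),0)$
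and an edge $e$ to the map $T(e)$, whose lifts are the arrows $S(e)$.
\end{definition}

For each factorisation, the uniqueness of lifts makes $X\mapsto X_S$,
$f\mapsto f_S$ a faithful $R$-linear functor $F_S:\cC_T\to\cA$. By construction,
\begin{equation}\label{eq:comm}
F_T\circ\tilde T=T,\qquad F_S\circ\tilde T=S,\qquad
\beta:F\circ F_S\iso F_T,\qquad \beta\tilde T=1_T.
\end{equation}

\begin{lemma}\label{lemma:abelian}
The category $\cC_T$ is abelian, and the functors $F_T$ and $F_S$ are exact.
\end{lemma}

\begin{proof}
The empty context gives a zero object. Two objects $X=(a,V,V')$ and $Y=(b,W,W')$
have the direct sum $(ab,V\oplus W,V'\oplus W')$, whose injections and
projections lift to those of $X_S\oplus Y_S$.

Let $f:X\to Y$ be an arrow. Write the kernel and the image of the linear map $f$
as $K/V'$ and $I/W'$. In any factorisation, write those of $f_S$ as $K_S/V'_S$
and $I_S/W'_S$. As $F$ is exact, $F(K_S)=K$ and $F(I_S)=I$. Thus $K$ and $I$ are
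absolute, and we have arrows
\begin{equation}\label{eq:kercoker}
(a,K,V')\xrightarrow{\ k\ }X\xrightarrow{\ f\ }Y\xrightarrow{\ c\ }(b,W,I)
\end{equation}
of $\cC_T$ such that $k$ and $c$ are the kernel and cokernel of $f$ in $\Rmod$,
while $k_S$ and $c_S$ are those of $f_S$ in $\cA$.

Suppose that $g:Z\to X$ satisfies $fg=0$. Then $g=kg'$ for a unique linear map
$g'$. In each factorisation $f_Sg_S=0$, so $g_S$ factors through $k_S$, by an
arrow which lifts $g'$. Hence $g'$ is absolute, and $k$ is a kernel of $f$ in
$\cC_T$. Dually, $c$ is a cokernel. So kernels and cokernels exist, and $F_T$ and
the $F_S$ preserve them.

It follows that the canonical arrow $h:\Coker(k)\to\Ker(c)$ is bijective and that
each $h_S$ is an isomorphism. The arrows $h_S^{-1}$ lift $h^{-1}$, so $h$ is an
isomorphism in $\cC_T$.
\end{proof}

\begin{theorem}\label{thm:main}
For any representation $T:D\to\Rmod$, the triple $(\cC_T,\tilde T,F_T)$ is a
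factorisation of $T$. It is universal: for every factorisation $(\cA,S,F)$,
\begin{enumerate}[(i)]
\item there are a faithful exact functor $F_S:\cC_T\to\cA$ with
$F_S\circ\tilde T=S$ and an isomorphism $\beta:F\circ F_S\iso F_T$ with
$\beta\tilde T=1_T$;
\item if $G:\cC_T\to\cA$ is an exact functor, with isomorphisms
$\alpha:G\circ\tilde T\iso S$ and $\beta':F\circ G\iso F_T$ such that
$F\alpha=\beta'\tilde T$, then there is a unique isomorphism $\gamma:G\iso F_S$
such that $\beta\circ F\gamma=\beta'$, and it satisfies $\gamma\tilde T=\alpha$.
\end{enumerate}
When $R$ is Noetherian and all the $T(d)$ are finitely generated, so are all the
values of $F_T$.
\end{theorem}

\begin{proof}
The first assertion and (i) are Lemma \ref{lemma:abelian} together with
\eqref{eq:comm}. The last assertion holds because $F_T(X)$ is a subquotient of
some $T(a)$.

For (ii), put $\theta=\beta^{-1}\beta':FG\iso FF_S$, and call an object $X$
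\emph{good} if $\theta_X$ lifts to an arrow $\gamma_X:G(X)\to F_S(X)$. The
objects $\tilde T(d)$ are good, with lifts $\alpha_d$. Finite sums of good
objects are good by additivity. For any arrow $f:X\to Y$ we have
\[
F(F_S(f))\circ\theta_X=\theta_Y\circ F(G(f)).
\]
If $f$ is a monomorphism and $Y$ is good, then $F_S(f)$ is a monomorphism and the
right-hand side lifts, so $X$ is good by Lemma \ref{lemma:lift}. If $f$ is an
epimorphism and $X$ is good, then $G(f)$ is an epimorphism and the left-hand side
lifts, so $Y$ is good by the same lemma.

Now $(a,V,V')$ is a quotient of $(a,V,0)$, which is a subobject of
$(a,T(a),0)=\tilde T(d_1)\oplus\dots\oplus\tilde T(d_n)$. Hence every object is
good. The arrows $\gamma_X$ are unique and natural in $X$ because $F$ is
faithful, and they are invertible because $F$ reflects isomorphisms.
\end{proof}

\begin{remarks}\label{rem:strict}
\begin{enumerate}[(a)]
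\item Suppose that, for each object $A$ of $\cA$, every isomorphism
$F(A)\iso M$ is the image under $F$ of exactly one isomorphism with source $A$.
This is transport of structure; it holds for the forgetful functors on modules
over an algebra or comodules over a coalgebra. Then there is \emph{exactly one}
exact functor $G$ with $G\circ\tilde T=S$ and $F\circ G=F_T$.

Indeed, lifting the $\beta_X$ gives a unique pair consisting of a functor $G$ and
an isomorphism $\delta:F_S\iso G$ with $F\delta=\beta$. We have $F\circ G=F_T$,
and $\delta\tilde T$ is the identity since $\beta\tilde T$ is, so
$G\circ\tilde T=S$. By (ii), any other solution also receives an isomorphism from
$F_S$ lifting $\beta$, hence equals $G$.

\item For arbitrary $F$ one cannot replace $\beta$ by an equality, whichever
category is taken for $\cC_T$. Let $R$ be a field, $D$ a single vertex $d$ and
$T(d)=R$. Choose two full subcategories of $\Rmod$ containing $R$, each with one
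object in every finite dimension, whose objects of dimension $2$ are different.
Both are factorisations, and $F_T(\tilde T(d)\oplus\tilde T(d))$ cannot belong to
both. So the strict wording of \cite[Theorem 2.5]{BCL} has to be read in the
sense of (i) and (ii), or of (a).

\item So far we have never used elements of modules. The construction and the
proof of the universal property thus apply with any $R$-linear abelian category
in place of $\Rmod$, which is the generality of \cite{BP}. In particular they
apply to left modules over a non-commutative ring, taking for $R$ any subring of
its centre.
\end{enumerate}
\end{remarks}

\subsection{Review of the syntactic construction}\label{sec:review}

We only need definitions. The language $L_D$ of \cite{BCL} has the vertices of
$D$ as its sorts. Its function symbols are the edges of $D$ and, on each sort,
the module operations ($0$, $+$ and multiplication by each $r\in R$). A
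\emph{regular formula} is built from equations between terms by finite
conjunctions and existential quantifiers. We call a subset of $T(a)$
\emph{definable} if it is the solution set of a regular formula in variables of
sorts $a$.

The axioms of the theory $\mathbb T_T$ are all the implications between regular
formulae which hold in $T$. Such an implication is therefore provable if and only
if it holds in $T$. The \emph{syntactic category} of $\mathbb T_T$ has the
regular formulae in context as objects, and the provably functional formulae, up
to provable equivalence, as arrows. In other words, an object is a definable set
given with a formula defining it, and an arrow is a map with definable graph.
Finite limits and images are computed as for sets, and subobjects are definable
subsets. So relations are definable subsets of products, composed in the usual
way.

The category $\Syn$ is the \emph{effectivization} of the syntactic category (see
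\cite{CV} and \cite[\S1.3]{BCL}). Its objects are the pairs $(V,E)$ formed by an
object and an equivalence relation on it. Its arrows $(V,E)\to(W,E')$ are the
relations $\Gamma\subseteq V\times W$ such that
\begin{equation}\label{eq:relations}
\Gamma E=\Gamma=E'\Gamma,\qquad E\subseteq\Gamma^{o}\Gamma,\qquad
\Gamma\Gamma^{o}\subseteq E',
\end{equation}
where $\Gamma^{o}$ is the opposite relation. The diagram $D$ is represented in
$\Syn$ by the sets $T(d)$, with the equality relation, and the graphs of the maps
$T(e)$. The functor to $\Rmod$ is $(V,E)\mapsto V/E$.

\subsection{The relationship with the category $\Syn$}\label{sec:comparison}

For objects $X=(a,V,V')$ and $Y=(b,W,W')$ of $\cC_T$, we call \emph{graph} of a
linear map $f:|X|\to|Y|$ the submodule
\[
\Gamma_f=\{(x,y)\in V\oplus W\mid f(x+V')=y+W'\}\subseteq T(ab).
\]

\begin{lemma}\label{lemma:definable}
The definable subsets of $T(a)$ are exactly its absolute submodules. A linear map
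$f:|X|\to|Y|$ is absolute if and only if $\Gamma_f$ is definable.
\end{lemma}

\begin{proof}
(1) \emph{Definable sets are absolute submodules.} Move the quantifiers of a
formula to the front, and the terms of each equation to one side. Its solution
set takes the form $V=\pi(\Ker T(t))$, where $T(t)$ is the linear map defined on
some $T(ab)$ by a finite list of terms $t$, and $\pi$ is the projection to
$T(a)$. In any factorisation the same terms define an arrow $S(t)$ which lifts
$T(t)$, and we may take $V_S=\pi(\Ker S(t))$.

(2) \emph{The map $f$ is absolute if and only if $\Gamma_f$ is.} If $f$ is
absolute, then $\Gamma_f$ is the kernel of an arrow $(ab,V\oplus W,0)\to Y$ of
$\cC_T$, hence is absolute by \eqref{eq:kercoker}. If $\Gamma_f$ is absolute, the
projections $p$ and $q$ from $(ab,\Gamma_f,0)$ to $X$ and $Y$ are arrows of
$\cC_T$. As $p$ is surjective, each $p_S$ is an epimorphism. Since $fp=q$, Lemma
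\ref{lemma:lift} shows that $f$ is absolute.

(3) \emph{Absolute submodules are definable.} Let $\cC'$ consist of the objects
$(a,V,V')$ with $V$ and $V'$ definable, and of the linear maps between them with
definable graph. By (1) and (2) it is contained in $\cC_T$. The following regular
formulae define, in order, the graph of a map $|X|\to|Y|$ induced by a list of
terms $t$, the graphs of $gf$ and of $rf_1+f_2$, and the submodules $K$ and $I$
of \eqref{eq:kercoker}:
\begin{gather*}
x\in V\ \wedge\ y\in W\ \wedge\ t(x)-y\in W',\\
\exists y\,\big((x,y)\in\Gamma_f\ \wedge\ (y,z)\in\Gamma_g\big),\\
\exists y_1\exists y_2\,\big((x,y_1)\in\Gamma_{f_1}\ \wedge\
(x,y_2)\in\Gamma_{f_2}\ \wedge\ y=ry_1+y_2\big),\\
(x,0)\in\Gamma_f,\qquad\qquad \exists x\,\big((x,y)\in\Gamma_f\big).
\end{gather*}
The first formula covers identities, zero maps, the maps $T(e)$, the injections
and projections of direct sums, and the arrows $k$ and $c$. Thus $\cC'$ is an
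additive $R$-linear subcategory which contains the image of $\tilde T$, and which
contains the sequence \eqref{eq:kercoker} whenever it contains $f$. Factoring an
arrow through $k$ or through $c$ does not change its graph, so $k$ and $c$ are a
kernel and a cokernel in $\cC'$. Inverting a bijective arrow transposes its
graph, so $\Coker(k)\to\Ker(c)$ is invertible in $\cC'$.

Hence $\cC'$ is abelian and, with $\tilde T$ and the restriction of $F_T$, is a
factorisation of $T$. An absolute submodule of $T(a)$ lifts to this factorisation
in particular. It is then the image of an arrow of $\cC'$ with target
$(a,T(a),0)$, and the last formula defines it.
\end{proof}

\begin{theorem}\label{thm:syntactic}
There is an equivalence $J:\Syn\to\cC_T$ which commutes with the representations
of $D$ and with the functors to $\Rmod$. Consequently $\Syn$ is abelian and
$R$-linear, and Theorem \ref{thm:main} holds with $\Syn$ in place of $\cC_T$.
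\end{theorem}

\begin{proof}
A definable equivalence relation $E$ on a definable set $V\subseteq T(a)$ is a
submodule of $V\oplus V$ containing the diagonal. It is therefore congruence
modulo the definable submodule $V'=\{x\mid(x,0)\in E\}$. Conversely, congruence
modulo a definable submodule of $V$ is definable. We put $J(V,E)=(a,V,V')$.

The conditions \eqref{eq:relations} say that $\Gamma$ is saturated for $E$ and
$E'$, is defined on all of $V$, and is single-valued modulo $E'$. So they say
that $\Gamma=\Gamma_f$ for a unique map $f:V/V'\to W/W'$, which is linear because
$\Gamma$ is a submodule. We put $J(\Gamma)=f$; composition of relations
corresponds to composition of maps. By Lemma \ref{lemma:definable}, $J$ is a
well-defined functor, fully faithful and surjective on objects. It commutes with
the representations and with the functors to $\Rmod$ by their description in
section \ref{sec:review}.

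Thus $\Syn$ is a factorisation of $T$ with the same underlying modules as
$\cC_T$. Part (i) of Theorem \ref{thm:main} holds for it with $F_S\circ J$ and
$\beta J$. The proof of (ii), and with it Remark \ref{rem:strict}(a), applies
unchanged: it only needs every object to be a quotient of a subobject of a finite
sum of objects $\tilde T(d)$, and this is preserved by the equivalence.
\end{proof}

\begin{remark}
As in \cite{BCL}, the functor $F_S$ is determined up to isomorphism by $S$ alone.
Let $G$ be exact with $G\circ\tilde T\cong S$. Writing $V=\pi(\Ker T(t))$, we see
that $G$ sends $(a,V,0)$ to the subobject $V_S$ of $S(a)$. This gives
isomorphisms $G(X)\cong X_S$ which are natural for the arrows induced by terms.
They are then natural for every arrow $f$, since $fp=q$ for the projections $p$
and $q$ of its graph, and $p$ is an epimorphism.
\end{remark}

\end{document}
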